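# The holographic entropy bound as the isometry condition for holographic coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random tensor networks with fluctuating links assign a boundary state to every weighted graph. We determine when an arbitrary family of such geometries gives almost orthonormal states, with the error measured in operator norm. For link labels that can be read at each vertex, the condition is the holographic entropy bound: the number of geometries that differ only inside a region must be less than the exponential of its area. This is necessary. It is also sufficient if it holds with a small fraction of the area to spare and the minimal cut is at least logarithmic in the number of vertices. General link states cost one explicit extra factor. A dual condition tells when the family resolves the boundary identity. At fixed bond dimension, every family of fully connected geometries is a code subspace below the boundary dimension and resolves the identity above it, outside a polynomial window. At polynomial bond dimension, all expanding geometries of bounded degree fit into one code subspace. Finally, one draw of the tensors obeys the area law for overlaps for all pairs of well-connected geometries at once.

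## 1 Introduction

Holographic duality [1] describes a gravitating bulk by a quantum system on its boundary, and the Ryu–Takayanagi formula [2] ties bulk areas to boundary entanglement. Tensor networks give simple models of this relation [3,4]. Random tensor networks [5] reproduce both the area formula and the error-correcting structure [6] of the duality, but in their original form they live on one fixed graph.

Qi, Yang and You [7] promoted the graph to a quantum variable. They mapped every weighted graph on $V$ vertices to a boundary state, called a holographic coherent state, and obtained three results. The states of all graphs form an overcomplete basis. Small fluctuations around a classical graph form a code subspace when the bond dimension $D$ is exponentially large in $V$. The mean square overlap of two geometries obeys an area law. They left open whether dilute fluctuations form a code subspace at finite $D$, and at what volume some overlaps become large.

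Behind these results lies a more general question: which sets of geometries are independent states of the boundary theory? The holographic principle [8,9] suggests that only an excess of entropy over area in some region should cause a failure. We prove this for arbitrary families of well-connected geometries, which need not share a background or have a product structure. Our main result, Theorem 3, bounds the operator-norm error from both sides by the largest ratio of a number of geometries to the exponential of an area. The same method gives the criterion for overcompleteness and a simultaneous bound on all overlaps. It also answers the two open questions, the first in a way that depends on the background.

The closest results concern a single fixed graph with $D\to\infty$. Cheng et al. [10] treated general link states. Xu, Fu, Qiao and Tao [11] found the exact threshold and scale for operator-norm isometry, and Akers, Faulkner, Lin and Rath [12] proved a related estimate. The constants in [11,12] depend on the graph. In that limit, [11] is sharper than our bound by a power of $\log D$. Superposed geometries were studied in [13,14], and approximate orthogonality for a single random tensor in [15,16]. Our bounds apply to superpositions of different graphs and have constants that are explicit in $V$. They therefore hold at fixed $D$ as $V\to\infty$.

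Section 2 defines the model. Section 3 treats the boundary-to-bulk isometry, Section 4 the code subspaces, and Section 5 the overlaps. We conclude in Section 6. The higher-moment estimates are proved in Appendix A.

## 2 General framework

We use the model of [7]. The vertex set $\mathcal V$ has $V\ge2$ elements. A subset $B$ of $V_B\ge1$ vertices is joined to the boundary sites by EPR pairs of dimension $D\ge2$. Every pair of vertices is a link $e$. A link with label $\ell\in\{0,\dots,D_L-1\}$, where $D_L\ge2$, carries a bipartite state $|\ell\rangle$. These states are orthonormal, and $|\ell\rangle$ has $e^{s(\ell)}$ equal nonzero Schmidt coefficients.

A *geometry* is a labelling $a=(a_e)$. Its boundary state is
$$
|\Psi_a\rangle=\Big(\bigotimes_{x\in\mathcal V}\langle g_x|\Big)\bigotimes_e|a_e\rangle\bigotimes_{x\in B}|\mathrm{EPR}\rangle_x .\tag{1}
$$
The $g_x$ are independent standard complex Gaussian vectors, so $\mathbb E|g_x\rangle\langle g_x|=I$. Using Haar-random unit vectors instead would multiply all the states by one common scalar.

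We call the link states *locally orthogonal* if different labels have orthogonal supports at each end of the link. The explicit example in [7], spin singlets with $s(\ell)=\log(2\ell+1)$, has this property. We assume it only where stated.

For a region $R\subseteq\mathcal V$, let $\partial R$ be the set of links with exactly one end in $R$. Its bulk area and total area, in entropy units, are
$$
L_a(R)=\sum_{e\in\partial R}s(a_e),\qquad S_a(R)=L_a(R)+|R\cap B|\log D .\tag{2}
$$
A link is *inside* $R$ if both its ends are in $R$. Let $\mathcal C$ be a family of geometries, chosen independently of the tensors. For $a\in\mathcal C$ define
$$
N_a(R)=\#\{b\in\mathcal C:\ b\text{ differs from }a\text{ only on links inside }R\}.\tag{3}
$$
The count includes $b=a$. For all these $b$, the network outside $R$ is the same linear map, acting on the links of $\partial R$ and the boundary legs of $R$. Hence, for any tensors,
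$$
\text{these }N_a(R)\text{ states span a space of dimension at most }e^{S_a(R)}.\tag{4}
$$

The bulk-to-boundary map is $W|a\rangle=|\Psi_a\rangle$ for $a\in\mathcal C$. We study
$$
G=W^\dagger W,\qquad F=\frac{D^{V_B}}{|\mathcal C|}\,WW^\dagger .\tag{5}
$$
Both have mean $I$. The family is a code subspace when $G\approx I$, and it gives a boundary-to-bulk isometry when $F\approx I$. Throughout, $\|\cdot\|$ is the operator norm, so our bounds cover every superposition.

Our estimates involve an even number $k\ge2$ of replicas and a fraction $0<\delta\le1$ of the area. They require one of the minimal cuts
$$
\lambda(a)=\min_{R\ne\emptyset}S_a(R),\qquad \tilde\lambda(a)=\min_{R\ne\emptyset,\mathcal V}L_a(R)
$$
to be at least
$$
\lambda_*=\frac{16}{\delta}\log\big[2k(V+1)^4\big].\tag{6}
$$
Since $\lambda_*$ is logarithmic in $V$, this can be met by sparse graphs with polynomial bond dimension or by denser graphs with fixed bond dimension.

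For locally orthogonal links we set $\mu=1$. Otherwise we set
$$
\mu=\prod_e\max\Big\{1,\ \sum_{\ell}e^{-\delta s(\ell)/8}\Big\},\tag{7}
$$
where $\ell$ runs over the labels that $e$ takes in $\mathcal C$. By Markov's inequality, any bound $(\mathbb E\,Y^k)^{1/k}\le y$ below implies $Y\le ey$ with probability at least $1-e^{-k}$.

## 3 Boundary-to-bulk isometry

### 3.1 The family of all geometries

Let $\mathcal C$ contain every geometry. Ref. [7] showed that the Rényi entropies of $F$ of fixed order are close to maximal, using an extra inequality on the link states to control fluctuations. We first remove that assumption and find the error in operator norm.

As in [7], let the mixed state $D_L^{-1}\sum_\ell|\ell\rangle\langle\ell|$ have purity $e^{-s_b}<1$ at each end. The product of these states over all links has purity
$$
p_R=e^{-s_bn(V-n)}D_L^{-n(n-1)/2}
$$
on a region $R$ of $n$ vertices.

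**Proposition 1.** *We have*
$$
\sum_{R\neq\emptyset}D^{|R\cap B|}p_R\ \le\ \mathbb E\|F-I\|^2\ \le\ \Big(\sum_{R\ne\emptyset}D^{|R\cap B|}\sqrt{p_R}\Big)^2 .\tag{8}
$$
*For fixed $D$ and fixed link states, this gives $\mathbb E\|F-I\|^2=e^{-s_bV+O(\log V)}$ as $V\to\infty$, uniformly in $V_B$.*

*Proof.* We use the centering decomposition, as in [11,12,17]. Write $|g_x\rangle\langle g_x|=I+Z_x$. Then $F-I=\sum_{R\ne\emptyset}K_R$, where $K_R$ contains $Z_x$ exactly at the vertices of $R$. It has the form $K'_R\otimes I$, with $K'_R$ acting on the boundary sites attached to $R$.

Since $\mathbb EZ_x=0$, we have $\mathbb E\operatorname{Tr}K_RK_{R'}=0$ for $R\ne R'$. Since $\mathbb E\,Z_x\otimes Z_x$ is the swap,
$$
\mathbb E\operatorname{Tr}(K'_R)^2=D^{2|R\cap B|}p_R .
$$
The upper bound follows from $\|K_R\|^2\le\operatorname{Tr}(K'_R)^2$ and the triangle inequality. The lower bound follows from $\|F-I\|^2\ge D^{-V_B}\operatorname{Tr}(F-I)^2$.

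The regions with $n=1$ give the stated rate on both sides. For the rest, put $c=\min(s_b,\frac12\log D_L)$ and $n_1=\lceil 2s_b/c\rceil$. If $2\le n\le n_1$, then $\sqrt{p_R}\le e^{-s_b(V-n_1)}$. If $n>n_1$, we use $p_R\le e^{-cn(V-1)}$ and sum the series $\sum_{n>n_1}(VDe^{-c(V-1)/2})^n$. Both ranges contribute at most $V^{O(1)}e^{-s_bV}$ inside the square in (8), which is negligible. ∎

### 3.2 Arbitrary families

Far fewer geometries are enough. For any family define
$$
\tilde\kappa_\delta=\max_{a\in\mathcal C,\ R\ne\mathcal V}\ \frac{N_a(R)}{|\mathcal C|}\,D^{|B\setminus R|}\,e^{-(1-\delta)L_a(R)} .\tag{9}
$$
At $\delta=0$, this compares the filling $N_a(R)e^{-S_a(R)}$ of a proper region, possibly empty, with the filling $|\mathcal C|D^{-V_B}$ of the whole bulk.

**Theorem 2.** *Suppose that $k\ge V_B\log D$, that $\tilde\lambda(a)\ge\lambda_*$ for all $a\in\mathcal C$, and that $\tilde\kappa_\delta\le1$. Then*
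$$
\big(\mathbb E\|F-I\|^k\big)^{1/k}\le 2e^2k\mu\sqrt{\tilde\kappa_\delta}.\tag{10}
$$
*Conversely, every family satisfies $\mathbb E\|F\|\ge\tilde\kappa_0$.*

For the converse, keep in $F$ only the terms counted by $N_a(R)$. They form a positive operator below $F$. Its mean trace is $N_a(R)D^{V_B}/|\mathcal C|$, and by (4) its rank is at most $e^{S_a(R)}$. The bound (10) is proved in Appendix A.4.

As an application, fix $s_0>0$ and call a geometry *fully connected* if every link has entropy at least $s_0$. By the *large-volume limit* we mean $V\to\infty$ with $V_B/V$ bounded below, $D$ fixed, and fixed locally orthogonal link states. Put $n_0=\lceil4\log D/s_0\rceil$.

Take any family of fully connected geometries, with $\delta=\frac12$ and $k=O(V)$. The cut condition holds for large $V$ because $\tilde\lambda\ge s_0(V-1)$. A region with $n_0\le n<V$ vertices contributes to (9) at most
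$$
D^{V-n}e^{-s_0n(V-n)/2}\le e^{-s_0(V-1)/4}.
$$
A region with $n<n_0$ contributes at most $D_L^{n_0^2}D^{V_B}/|\mathcal C|$. Thus
$$
|\mathcal C|\ge V^3D^{V_B}\quad\Longrightarrow\quad\|F-I\|\to0\ \text{ in probability}.\tag{11}
$$
The basis of [7] has $e^{\Theta(V^2)}$ elements. By (11), a family only polynomially larger than the boundary dimension does the same job.

## 4 Bulk-to-boundary isometry in code subspaces

### 4.1 The entropy bound

Define
$$
\kappa_\delta=\max_{a\in\mathcal C,\ R\ne\emptyset}N_a(R)\,e^{-(1-\delta)S_a(R)} .\tag{12}
$$
The inequality $\kappa_0\le1$ is the holographic entropy bound for the family.

**Theorem 3.** *Every family satisfies $\mathbb E\|G-I\|^2\ge\kappa_0$. If $\kappa_0>1$, then $G$ is singular for every choice of tensors.*

*Suppose that $k\ge\log|\mathcal C|$, that $\lambda(a)\ge\lambda_*$ for all $a\in\mathcal C$, and that $\kappa_\delta\le1$. Then*
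$$
\big(\mathbb E\|G-I\|^k\big)^{1/k}\le e^2\mu\sqrt{\kappa_\delta}.\tag{13}
$$
*In particular, for locally orthogonal links,*
$$
\kappa_0\ \le\ \mathbb E\|G-I\|^2\ \le\ e^4\kappa_\delta .\tag{14}
$$

Singularity follows from (4). For the lower bound we use the two-replica formula of [7], which in our normalization reads
$$
\mathbb E|(G-I)_{ab}|^2=\sum_{R\ne\emptyset}D^{-|R\cap B|}\prod_{e\text{ inside }\mathcal V\setminus R}\mathbf 1[a_e=b_e]\ \prod_{e\in\partial R}\operatorname{Tr}(\rho_e^a\rho_e^b).\tag{15}
$$
Here $\rho^a_e$ is the reduced state of $|a_e\rangle$ at the end outside $R$. All terms are nonnegative, and each $b$ counted by $N_a(R)$ contributes $e^{-S_a(R)}$. The lower bound follows from $\|G-I\|^2\ge\sum_b|(G-I)_{ab}|^2$.

The upper bound, proved in Appendix A.3, needs more than pairwise overlaps. Adding $N$ overlaps of size $e^{-S/2}$ would require $N\ll e^{S/2}$, which is half the allowed entropy. Bounding the Hilbert–Schmidt norm would require the whole family to be smaller than $e^{\lambda}$. Theorem 3 instead compares each region with its own area, with the correct coefficient.

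### 4.2 Classical geometries and code subspaces

**Fixed bond dimension.** Theorems 2 and 3 together give a sharp transition.

**Corollary 4.** *In the large-volume limit there is a constant $C$ such that every sequence of families of fully connected geometries satisfies, in probability,*
$$
\|G-I\|\to0\ \text{ if }\ |\mathcal C|\le V^{-C}D^{V_B},\qquad 
\|F-I\|\to0\ \text{ if }\ |\mathcal C|\ge V^{3}D^{V_B}.
$$

*Proof.* The second statement is (11). For the first, let $n=|R|$. If $n\ge n_0$, each vertex outside $R$ adds at least $s_0n\ge\log D$ to the area, so $S_a(R)\ge V_B\log D$. If $1\le n<n_0$, then $S_a(R)\ge s_0(V-1)$ and $N_a(R)\le D_L^{n_0^2}$. For $V\ge n_0$ we therefore have
$$
\lambda(a)\ge\lambda_0:=\min\{V_B\log D,\ s_0(V-1)\}.\tag{16}
$$
We may take $k=O(V)$ and $\delta=C_1(\log V)/V$ with a large constant $C_1$. Then
$$
\kappa_\delta\le\max\big\{V^{C_1\log D}\,|\mathcal C|\,D^{-V_B},\ D_L^{n_0^2}e^{-s_0(V-1)/2}\big\},
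$$
and $C=C_1\log D+1$ suffices. ∎

**Dilute fluctuations.** Ref. [7] suggested that excitations of low density should form a code subspace at finite $D$. Suppose at least two labels have entropy at least $s_0$. Fix a fully connected background, and let $\mathcal C$ contain the fully connected geometries that differ from it on at most $m$ links.

For $m$ of order $V/\log V$, we have $\log|\mathcal C|=(1+o(1))\,m\log V$. By Corollary 4 and a dimension count, the isometry holds below, and fails above,
$$
m=(1+o(1))\,\frac{V_B\log D}{\log V}.\tag{17}
$$
The dilute code therefore exists, and it reaches the full boundary entropy at leading order.

For backgrounds of bounded degree, the suggestion fails in operator norm. In the large-volume limit, let $a$ have a bounded number of entangled links at each vertex. Let $b^1,\dots,b^m$ each differ from $a$ on one link, these links being disjoint.

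At one end of the $i$th link, the labels of $b^i$ select a block of the Gaussian tensor. This block has bounded dimension and enters none of the other $m$ states. Its norm $r_i$ is an overall factor of $\Psi_{b^i}$, so $\|\Psi_{b^i}\|/\|\Psi_a\|=r_iy_i$. The $r_i$ are independent of each other and of $(y_1,\dots,y_m)$. Only finitely many laws of $r_i$ occur, so $\sup_y\Pr(r_iy\in[\frac12,2])\le p$ for a constant $p<1$. All the ratios lie in $[\frac12,2]$ with probability at most $p^m$. Thus, as $m\to\infty$, no multiple of $W$ is close to an isometry. Some growth of the minimal cut with $V$ is needed in Theorem 3.

**One code subspace for all expanding geometries.** Let $\mathcal C$ be any family in which each vertex meets at most $\Delta$ links with nonzero label, and
$$
S_a(R)\ge\sigma|R|\quad\text{for all }R .\tag{18}
$$
This is the linear isoperimetric inequality typical of hyperbolic space. The family may contain every geometry with these properties.

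Listing the neighbours and labels at each vertex gives $N_a(R)\le(VD_L)^{\Delta|R|}$. Take $\delta=\frac12$, and let $k$ be the least even integer above $\Delta V\log(VD_L)$. Suppose $\sigma\ge C_2\Delta\log(VD_L)$ for a sufficiently large absolute constant $C_2$. Then $\lambda(a)\ge\sigma\ge\lambda_*$ and $\kappa_{1/2}\le e^{-\sigma/4}$. Hence
$$
\|G-I\|\le e^3\mu\,e^{-\sigma/8}\quad\text{with probability at least }1-e^{-k}.\tag{19}
$$
For general link states, $\mu\le e^{1/2}$ as soon as each nonzero label in use has $s(\ell)\ge16\log(V^2D_L)$.

So, with bond dimension polynomial in $VD_L$, all graphs of a given degree bound and expansion, and all their superpositions, are encoded at once. No reference geometry is needed.

### 4.3 Local reconstruction properties

Let $E\subseteq\mathcal V$, and let $A$ be the set of boundary sites attached to $E$. Suppose $\mathcal C=\mathcal C_E\times\mathcal C'$, where $\mathcal C_E$ describes the links inside $E$. Both factors may contain different graphs.

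For $e\in\partial E$, let $h_e$ be the span of the supports, at the end in $E$, of the link states that occur on $e$. The tensors in $E$ define a map
$$
W_E:\ \mathbb C^{\mathcal C_E}\otimes\bigotimes_{e\in\partial E}h_e\ \longrightarrow\ \mathcal H_A .
$$
Regard an orthonormal basis of $h_e$ as the labels of a loop at the corresponding vertex. A loop is never cut, does not enter $\mu$, and lies inside every region containing its vertex. With these conventions the proof of (13) applies to $W_E$ without change. The relevant parameter is
$$
\kappa^E_\delta=\max_{a\in\mathcal C_E,\ \emptyset\ne R\subseteq E}N^E_a(R)\,e^{-(1-\delta)S^E_a(R)}\prod_{e\in\partial E,\ e\text{ meets }R}\dim h_e ,\tag{20}
$$
where $N^E$ and $S^E$ refer to the network on $E$ alone. It is small when moving the surface of $E$ toward $A$ always increases the area by more than the entropy that is swept out, with a margin set by $\delta$.

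Assume the hypotheses of (13) for this network, with $k$ at least the logarithm of its input dimension. Assume also $\epsilon:=e^3\mu\sqrt{\kappa^E_\delta}\le\frac12$. With probability at least $1-e^{-k}$, the polar decomposition $W_E=J|W_E|$ has $J$ an isometry and $\||W_E|-I\|\le\epsilon$.

For an operator $O$ on $\mathbb C^{\mathcal C_E}$, define $O_A=J(O\otimes I)J^\dagger$. This assignment preserves products and adjoints. The full map factors as $W=(W_E\otimes I)Y$, where $Y$ acts trivially on $\mathbb C^{\mathcal C_E}$ and $\|Y\|\le(1-\epsilon)^{-1/2}\|W\|$. Since $O_AW_E-W_EO=J[O,|W_E|]$, we obtain
$$
\|O_AW-WO\|\le3\epsilon\,\|O\|\,\|W\|\quad\text{for all }O.\tag{21}
$$
This includes operators that change the connectivity of the graph inside $E$.

## 5 Overlap between different geometries

Call a nonempty region *admissible* for $a,b$ if it contains at least one end of every link on which they differ. For locally orthogonal links we require both ends. The area enclosing their difference is
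$$
\Gamma(a,b)=\min_{R\text{ admissible}}\tfrac12\big[S_a(R)+S_b(R)\big].\tag{22}
$$
Ref. [7] bounded the mean square overlap of one given pair by a sum whose largest term is the exponential of minus such an area. There are $e^{\Theta(V^2)}$ pairs, so this leaves room for many exceptions. Among well-connected geometries there are none.

**Theorem 5.** *Let $k\ge2V^2\log D_L$. With probability at least $1-e^{-k/2}$,*
$$
\big|\langle\Psi_a|\Psi_b\rangle-\mathbf 1[a=b]\big|\le e^2\,e^{-(1-\delta)\Gamma(a,b)/2}\tag{23}
$$
*holds simultaneously for all geometries with $\lambda(a),\lambda(b)\ge\lambda_*$.*

The proof is in Appendix A.5, and it involves no factor $\mu$. For locally orthogonal links, (15) shows that the left side of (23) has mean square at least $e^{-\Gamma(a,b)}$. The simultaneous bound therefore has the same exponent as the root mean square for one pair, up to $\delta$.

We can now locate the volume at which overcompleteness forces large overlaps, a question raised in a footnote of [7]. Fix $D$ and the link states, with at least two labels of entropy at least $s_0$. Consider all fully connected geometries, with $V_B$ large.

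By (16) and Theorem 5 with $\delta=\frac12$, all normalized overlaps of distinct geometries are $O(e^{-\lambda_0/4})$ with high probability whenever $V\le D^{cV_B}$. Here $c>0$ is a small constant.

In the other direction, a volume comparison shows that $\mathbb C^M$ contains at most $9^M$ unit vectors with pairwise distances at least $1$. There are at least $2^{V(V-1)/2}$ fully connected geometries. If $V\ge4D^{V_B/2}$, two of them must therefore have normalized overlap greater than $\frac12$. Large overlaps thus set in when $\log V$ is of the order of the boundary entropy $V_B\log D$.

## 6 Conclusion and discussions

Both isometries of holographic coherent states are governed by the filling $N_a(R)e^{-S_a(R)}$ of bulk regions. If the empty region, whose filling is one, dominates by a sufficient margin, the family is a code subspace. If the whole bulk dominates, the family resolves the boundary identity. For well-connected geometries with locally orthogonal links, a null state can appear with positive probability only if some region nearly saturates or violates the entropy bound. Indeed, when $e^3\sqrt{\kappa_\delta}<1$, Theorem 3 shows that the polynomial $\det G$ is not identically zero.

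Several questions remain. Theorems 2 and 3 concern a family fixed before the tensors are drawn, and we have not shown that one draw works for all families that obey the bound. The factor $\mu$ can be large for weak links that are not locally orthogonal, and there our criterion is sufficient but need not be sharp. The constant $16$ in (6) has not been optimized. It would also be interesting to find the spectrum of $G$ when an intermediate region dominates, as it would for an overfull black hole interior.

## Appendix A. Fluctuations and higher moments

We use a fraction $1-\delta$ of the link entropy to sum over geometries and the remaining fraction to sum over replica permutations. Ordering the tensors of a Wick contraction and bounding them in turn is familiar from noncommutative Khintchine and matrix chaos inequalities [18,19]. The additional step here is to describe the permutations by $k^2$ cuts, each in a geometry that has already been chosen. This replaces the count $(k!)^V$ by a factor independent of $V$.

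### A.1 The replica expansion

Each of the $k$ factors in $\operatorname{Tr}(G-I)^k$ or $\operatorname{Tr}(F-I)^k$ contains one bra and one ket. We call these *copies* and order them as they are written:
$$
l_1<r_1<l_2<\dots<l_k<r_k .
$$

- For $G$, the copy $l_j$ is a bra with geometry $a^{j-1}$ and $r_j$ is a ket with geometry $a^j$, where $a^0=a^k$.
- For $F$, the copy $l_j$ is a ket and $r_j$ is a bra, both with geometry $a^j$.

By Wick's theorem, the average is a sum in which every vertex chooses a matching of bras with kets. Let $R_j$ be the set of vertices that do not match $l_j$ with $r_j$. Replacing factor $j$ by its mean retains exactly the terms with $R_j=\emptyset$. By inclusion–exclusion, the centered moment retains exactly the terms in which every $R_j$ is nonempty. A *configuration* is a choice of geometries and matchings with this property and with nonzero contribution.

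For $G$, merge the boundary sites into one extra vertex, which matches $l_j$ with $r_j$ for all $j$. The boundary legs become links with a fixed state of entropy $\log D$. A configuration then contributes a product $\mathcal A$ of link factors.

For $F$, add no vertex, and let $\mathcal A$ be the product over bulk links. A configuration contributes
$$
|\mathcal C|^{-k}\,\mathcal A\prod_{x\in B}D^{n_x},\tag{24}
$$
where $n_x$ is the number of closed index loops formed by the boundary leg at $x$.

In both cases, let $c_t(X)$ be the entropy of the links leaving a vertex set $X$ in the geometry of copy $t$. On subsets of $\mathcal V$, this is $S$ for $G$ and $L$ for $F$. For each of the $k^2$ bra–ket pairs, define the *class*
$$
X_{tt'}=\{x:\ x\text{ matches }t\text{ with }t'\}.
$$
For fixed $t$, the classes partition the vertices. The links joining different classes of $t$ have total entropy
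$$
P_t=\tfrac12\sum_{t'}c_t(X_{tt'}).
$$

Finally, let
$$
U_j^-=\{x:\ x\text{ matches }l_j\text{ with an earlier copy}\},\qquad 
U_j^+=\{x:\ x\text{ matches }r_j\text{ with a later copy}\}.
$$
Call $j$ *idle* if both sets are empty. Put $T_j^\pm=R_j$ for idle $j$, and $T_j^\pm=U_j^\pm$ otherwise. These are subsets of $\mathcal V$. For every $j$, at least one of $T_j^+$ and $T_j^-$ is nonempty.

### A.2 Three estimates

**Lemma 6.** *Every configuration has the following properties.*

(a) *If both ends of a link lie in $X_{tt'}$, then $t$ and $t'$ have the same label on it. For locally orthogonal links, one end suffices.*

(b) $|\mathcal A|\le\exp\big(-\frac14\sum_tP_t\big)$.

(c) $|\mathcal A|\le\exp\big(-\frac12\sum_j[c_{l_j}(T_j^-)+c_{r_j}(T_j^+)]\big)$.

*Proof.* Fix a link $xy$. The matchings at $x$ and $y$ split the copies into alternating cycles, and the link factor is a product over these cycles. A cycle of length two gives the inner product of two link states, which is $0$ or $1$. For locally orthogonal links, contracting different labels at one end already gives zero. This proves (a).

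A cycle of length $m\ge4$ gives the trace of a product of $m$ matrices $\phi_t$. Each is the coefficient matrix of a link state, possibly transposed or conjugated. If that state has entropy $s_t$, its Schatten norms obey
$$
\|\phi_t\|_2=1,\qquad\|\phi_t\|_m\le\|\phi_t\|_4=e^{-s_t/4},\qquad\|\phi_t\|_\infty=e^{-s_t/2}.
$$
A copy $t$ lies in such a cycle exactly when $x$ and $y$ are in different classes of $t$. Hölder's inequality with all exponents equal to $m$ gives (b).

For (c), use exponent $2$ for the earliest and latest copies of the cycle and exponent $\infty$ for the others. Every copy that is neither earliest nor latest then contributes $e^{-s_t/2}$. We check that all copies counted in (c) are of this kind.

If the link is cut by $U_j^+$, one neighbour of $r_j$ in the cycle is later than $r_j$ and the other is earlier. So $r_j$ is neither earliest nor latest. The same argument applies to $U_j^-$ and $l_j$.

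Now let $j$ be idle, with $x\in R_j$ and $y\notin R_j$. The vertex $y$ matches $l_j$ with $r_j$, so they lie in one cycle. The vertex $x$ matches $r_j$ with a copy before $l_j$, and it matches $l_j$ with a copy after $r_j$. So neither $l_j$ nor $r_j$ is earliest or latest. Multiplying over links gives (c). ∎

**Lemma 7.** *Consider a weighted graph on at most $V+1$ vertices whose nontrivial cuts all have weight $c(X)\ge\lambda_*$. Mark a vertex and prescribe whether it belongs to $X$. Then*
$$
\sum_Xe^{-\delta c(X)/16}\le1+\frac1k .
$$

*Proof.* We use the cut-counting theorem of Karger and Stein [20]: in a connected weighted graph on $n$ vertices, for each integer $m\ge1$, at most $n^{2m}$ cuts have weight at most $m$ times the minimum.

Each cut occurs once in the sum, and the trivial cut contributes $1$. Put $n=V+1$ and $q=n^2e^{-\delta\lambda_*/16}=1/(2kn^2)$. The cuts with weight in $[m\lambda_*,(m+1)\lambda_*)$ contribute at most $n^2q^m$. The sum over $m\ge1$ is at most $2n^2q=1/k$. ∎

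**Lemma 8.** *Fix a copy $t$, some of its classes $X_{tt'}$, and the geometries of the corresponding copies $t'$. Suppose the remaining vertices form a set $U\subseteq\mathcal V$. Let $P'(a)$ be the entropy in $a$ of the links that join different parts of the partition formed by these classes and $U$. If $w(a)\ge0$ does not depend on the labels inside $U$, then*
$$
\sum_a w(a)\,e^{-\delta P'(a)/8}\le\mu\max_{a\in\mathcal C}N_a(U)\,w(a),
$$
*where $a\in\mathcal C$ runs over the geometries of $t$ allowed by Lemma 6(a). In any configuration extending these data, $P'\le P_t$.*

*Proof.* The labels inside each given class are fixed. For locally orthogonal links, so are the labels on links joining different parts, because each such link meets a given class. In general, summing over these labels with weight $e^{-\delta P'/8}$ gives at most $\mu$. Once they are chosen, only the labels inside $U$ remain. At most $N_a(U)$ geometries are then possible, and $w$ is constant on them. Finally, $P'\le P_t$ because the classes of $t$ refine the partition. ∎

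We combine Lemma 6(c), raised to the power $1-\delta$, with Lemma 6(b), raised to the power $\delta$:
$$
|\mathcal A|\le Q\,\exp\Big(-\frac{1-\delta}2\sum_j\big[c_{l_j}(T_j^-)+c_{r_j}(T_j^+)\big]\Big),\qquad Q=e^{-\frac\delta4\sum_tP_t}.\tag{25}
$$
Splitting each $P_t$ in half gives
$$
Q\le\prod_te^{-\delta P_t/8}\ \prod_{t<t'}e^{-\delta c_t(X_{tt'})/16}.\tag{26}
$$
The first product supplies the weights for Lemma 8 and the second those for Lemma 7.

### A.3 Proof of (13)

Define
$$
w(a,T)=\kappa_\delta^{-1}e^{-(1-\delta)S_a(T)}\ \text{ for }T\neq\emptyset,\qquad w(a,\emptyset)=1,
$$
and
$$
\Phi^+=Q\prod_jw(a^j,T_j^+),\qquad\Phi^-=Q\prod_jw(a^{j-1},T_j^-).
$$
At least $k$ of the sets $T_j^\pm$ are nonempty, and $\kappa_\delta\le1$. So (25) gives $|\mathcal A|\le\kappa_\delta^{k/2}\sqrt{\Phi^+\Phi^-}$. The Cauchy–Schwarz inequality over configurations then gives
$$
\mathbb E\operatorname{Tr}(G-I)^k\le\kappa_\delta^{k/2}\Big(\sum\Phi^+\Big)^{1/2}\Big(\sum\Phi^-\Big)^{1/2}.\tag{27}
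$$

To bound $\sum\Phi^+$, we specify a configuration from left to right. At each copy $t$, we first choose its geometry if it is not yet fixed, and then its classes $X_{tt'}$ with $t'>t$. Using (26) and $P'\le P_t$, we bound $\Phi^+$ by a product of weights, one per choice, each depending only on the choices made so far. It is then enough to bound the sum over each choice uniformly in the earlier ones.

1. The geometry of $l_1$ has $|\mathcal C|$ possible values. For $j>1$, the geometry of $l_j$ is that of $r_{j-1}$.

2. A class $X_{tt'}$ with $t<t'$ has weight $e^{-\delta c_t(X_{tt'})/16}$, and the geometry of $t$ is known. Apply Lemma 7 with the extra vertex marked. The sum is at most $1+1/k$.

3. When we choose the geometry $a^j$ of $r_j$, we know all classes of $l_j$ and all classes joining $r_j$ to earlier copies. These determine $U_j^\pm$ and $R_j$, and hence $T_j^+$. Apply Lemma 8 with $t=r_j$ and $U=U_j^+$. If $j$ is not idle, then $T_j^+=U$, and $N_a(U)w(a,U)\le1$ by (12) or because $U$ is empty. If $j$ is idle, then $N_a(U)=1$, and $w(a,R_j)\le1$ by (12). In both cases the sum is at most $\mu$.

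There are $k^2$ choices of the second kind and $k$ of the third. Hence
$$
\sum\Phi^+\le|\mathcal C|\,(1+1/k)^{k^2}\mu^k\le|\mathcal C|\,(e\mu)^k .
$$
Reversing the order of the copies exchanges $l$ with $r$ and $+$ with $-$, so the same bound holds for $\sum\Phi^-$. Since $k$ is even,
$$
\mathbb E\|G-I\|^k\le\mathbb E\operatorname{Tr}(G-I)^k\le|\mathcal C|\,\big(e\mu\sqrt{\kappa_\delta}\big)^k .
$$
Using $|\mathcal C|\le e^k$ proves (13). ∎

### A.4 Proof of (10)

We first count the boundary loops in (24). At $x\in B$, they alternate between the matching at $x$ and the pairs $(r_j,l_{j+1})$ set by the trace. One loop contains the closing pair $(r_k,l_1)$.

In any other loop, the earliest copy has two later neighbours, so it is an $r_j$ with $x\in U_j^+$. Likewise, the latest copy is an $l_j$ with $x\in U_j^-$. Thus $n_x-1$ is at most both $\#\{j:x\in T_j^+\}$ and $\#\{j:x\in T_j^-\}$. It follows that
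$$
\prod_{x\in B}D^{n_x}\le D^{V_B}\prod_jD^{(|T_j^+\cap B|+|T_j^-\cap B|)/2}.\tag{28}
$$

Now define
$$
w(a,T)=\tilde\kappa_\delta^{-1}D^{|T\cap B|}e^{-(1-\delta)L_a(T)}\ \text{ for }T\ne\emptyset,\qquad w(a,\emptyset)=1,
$$
and $\Phi^\pm=Q\,|\mathcal C|^{-k}\prod_jw(a^j,T_j^\pm)$. By (24), (25) and (28),
$$
\mathbb E\operatorname{Tr}(F-I)^k\le D^{V_B}\tilde\kappa_\delta^{k/2}\Big(\sum\Phi^+\Big)^{1/2}\Big(\sum\Phi^-\Big)^{1/2}.
$$

To bound $\sum\Phi^-$, first fix the set of idle factors and the matching at one marked vertex. There are at most $2^kk!$ ways to do so. Then proceed from left to right as before. Each class costs at most $1+1/k$, by Lemma 7 for the bulk graph.

When we choose $a^j$, all classes joining factor $j$ to earlier factors are known. If $j$ is not idle, $T_j^-$ is the union of these classes for $l_j$. If $j$ is idle, $T_j^-=R_j$ is the union of these classes for $r_j$. Apply Lemma 8 to the appropriate copy, with $U=\mathcal V\setminus T_j^-$. The sum over $a^j$ is at most
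$$
\mu\max_a\frac{N_a(\mathcal V\setminus T_j^-)}{|\mathcal C|}\,w(a,T_j^-)\le\mu .
$$
The last step is (9) if $T_j^-\neq\emptyset$, and it follows from $N_a(\mathcal V)=|\mathcal C|$ otherwise.

Thus $\sum\Phi^-\le k!\,(2e\mu)^k$, and reversing the order gives the same bound for $\sum\Phi^+$. Using $D^{V_B}\le e^k$ and $k!\le k^k$ proves (10). ∎

### A.5 Proof of Theorem 5

The moment $\mathbb E|(G-I)_{ab}|^k$ is the term in the expansion for $G$ in which the geometries alternate between $a$ and $b$. By Lemma 6(a), applied to the class $X_{l_jr_j}$, each $R_j$ is admissible.

Every link or boundary leg leaving $R_j$ joins different classes of $l_j$, and also different classes of $r_j$. Hence
$$
P_{l_j}+P_{r_j}\ge S_a(R_j)+S_b(R_j)\ge2\Gamma(a,b).
$$
Lemma 6(b) now gives $|\mathcal A|\le Q\,e^{-(1-\delta)k\Gamma(a,b)/2}$. All geometries are fixed, so (26) and Lemma 7 give $\sum Q\le(1+1/k)^{k^2}\le e^k$.

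By Markov's inequality, (23) fails for a given pair with probability at most $e^{-k}$. There are at most $D_L^{V^2}\le e^{k/2}$ pairs, and a union bound completes the proof. ∎

## References

[1] J. Maldacena, *The large N limit of superconformal field theories and supergravity*, arXiv:hep-th/9711200.

[2] S. Ryu and T. Takayanagi, *Holographic derivation of entanglement entropy from AdS/CFT*, arXiv:hep-th/0603001.

[3] B. Swingle, *Entanglement renormalization and holography*, arXiv:0905.1317.

[4] F. Pastawski, B. Yoshida, D. Harlow and J. Preskill, *Holographic quantum error-correcting codes: toy models for the bulk/boundary correspondence*, arXiv:1503.06237.

[5] P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, *Holographic duality from random tensor networks*, arXiv:1601.01694.

[6] A. Almheiri, X. Dong and D. Harlow, *Bulk locality and quantum error correction in AdS/CFT*, arXiv:1411.7041.

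[7] X.-L. Qi, Z. Yang and Y.-Z. You, *Holographic coherent states from random tensor networks*, arXiv:1703.06533.

[8] G. 't Hooft, *Dimensional reduction in quantum gravity*, arXiv:gr-qc/9310026.

[9] L. Susskind, *The world as a hologram*, arXiv:hep-th/9409089.

[10] N. Cheng, C. Lancien, G. Penington, M. Walter and F. Witteveen, *Random tensor networks with nontrivial links*, arXiv:2206.10482.

[11] H. Xu, S. Fu, Y. Qiao and D. Tao, *Sharp norms from finite structure: graph matrices and structured chaoses*, arXiv:2609.14266.

[12] C. Akers, T. Faulkner, S. Lin and P. Rath, *Reflected entropy in random tensor networks IV: the final summit*, arXiv:2612.27376.

[13] E. Colafranceschi, S. Langenscheidt and D. Oriti, *Holographic properties of superposed quantum geometries*, arXiv:2207.07625.

[14] C. Akers and A. Y. Wei, *Background independent tensor networks*, arXiv:2402.05910.

[15] C. Akers and G. Penington, *Quantum minimal surfaces from quantum error correction*, arXiv:2109.14618.

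[16] C. Akers, N. Engelhardt, D. Harlow, G. Penington and S. Vardhan, *The black hole interior from non-isometric codes and complexity*, arXiv:2207.06536.

[17] P. Colomer and A. Winter, *Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks*, arXiv:2304.12114.

[18] A. Buchholz, *Operator Khintchine inequality in non-commutative probability*, Math. Ann. **319** (2001) 1–16.

[19] A. S. Bandeira, K. Lucca, P. Nizić-Nikolac and R. van Handel, *Matrix chaos inequalities and chaos of combinatorial type*, STOC 2025.

[20] D. R. Karger and C. Stein, *A new approach to the minimum cut problem*, J. ACM **43** (1996) 601–640.
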